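# Finiteness of Poisson traces by integration by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Etingof and Schedler proved that $N/\{\mathcal O_Y,N\}$ is finite-dimensional when $X$ is an affine Poisson variety with finitely many symplectic leaves, $X\to Y$ is a finite morphism of affine varieties, and $N$ is a coherent Poisson module. Their proof rests on the theorem that direct images of holonomic $D$-modules are holonomic. We give a short proof that uses only a formal integration by parts and textbook commutative algebra. It yields an explicit bound on the dimension, which is attained in examples. We also recover their holonomicity theorem.

## 1. Introduction

Let $\mathbb K$ be an algebraically closed field of characteristic zero. Let $A$ be a finitely generated Poisson $\mathbb K$-algebra, and put $X=\operatorname{Spec}A$. Points always mean closed points.

We say that $X$ has *finitely many symplectic leaves* if it is a finite union of smooth, connected, locally closed subvarieties $S$, the leaves, with the following property: for each $z\in S$, the space $T_zS$ consists of the Hamiltonian vectors $\{a,\cdot\}(z)$, $a\in A$.

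A *Poisson module* is an $A$-module $N$ with a Lie algebra action $\{\cdot,\cdot\}$ of $A$ such that
$$\{b,au\}=\{b,a\}u+a\{b,u\},\qquad \{ab,u\}=a\{b,u\}+b\{a,u\}$$
for $a,b\in A$ and $u\in N$.

**Theorem 1** (Etingof–Schedler [ES1, Theorem 1.1]). *Suppose that $X$ has finitely many symplectic leaves. Let $B\subset A$ be a subalgebra over which $A$ is a finite module, and let $N$ be a Poisson module that is finitely generated over $A$. Then*
$$H=N/\{B,N\}$$
*is finite-dimensional.*

Here $\{B,N\}$ is the linear span of the brackets. For a finite morphism $\phi:X\to Y$ of affine varieties, take $B=\phi^*\mathcal O_Y$. The subalgebra $B$ need not be closed under the bracket, and $A$ need not be graded or reduced. The case $B=N=A$ says that the space of Poisson traces on $X$ is finite-dimensional.

### Previous proofs

Alev and Farkas [AF] conjectured that $A/\{A,A\}$ is finite-dimensional when $X$ is the quotient of a symplectic vector space by a finite linear symplectic group. Berest, Etingof and Ginzburg [BEG, Appendix] proved this by viewing traces, after Fourier transform, as solutions of a system of differential equations. Their method uses a grading. It gives dimension bounds in the graded case [ES1, §§3.3, 3.6], [EGPRS].

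The general theorem is proved in [ES1] in three steps.

1. Construct a $D$-module $M_\phi(X,N)$ whose underived direct image to a point is $H$.
2. Bound the dimension of its singular support, which shows that it is holonomic.
3. Invoke the theorem that direct images preserve holonomicity.

The later extension to Lie algebras of vector fields [ES2] and the survey [ES3] follow the same route. I know of no other proof of the general statement.

Most of the work is in the theorem quoted in step 3. Its standard proof [HTT, §3.2] compares the order and Bernstein filtrations through a homological description of dimension. It then uses Bernstein's inequality, stability of holonomicity under localization and Fourier transform, and Kashiwara's equivalence, and integrates out one variable at a time.

### What is new

Section 2 proves Theorem 1 in full with none of these results. It uses no $D$-modules, no homological algebra and no induction on the number of variables. Steps 1 and 3 are replaced by the elementary inequality
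$$\dim H_d\cdot\binom{m+n}{n}\ \le\ \chi(d+cm)\qquad(d,m\ge0).$$
Here $n$ is the number of chosen generators of $A$, the subspaces $H_d$ increase and exhaust $H$, $c$ is a constant, and $\chi(s)=O(s^n)$ is the Hilbert function of a module over a commutative polynomial ring. Letting $m\to\infty$ bounds $\dim H_d$ independently of $d$.

This also gives an explicit bound $\dim H\le\mu c^n$, where $\mu$ is a multiplicity. The bound needs no grading, and it is attained (§4). To my knowledge the proof and the bound are new.

Several ideas are borrowed.

- Lemma 2 is the dimension estimate of step 2 in [ES1]. We reprove it, without stratifying the leaves by the rank of $d\phi$.
- The map $\Lambda$ below is a formal version of the Fourier transform in [BEG]. Lemma 3 is a form of the familiar principle that the rank of a differential system bounds its number of independent power series solutions.
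- Proving finiteness by comparing growth rates goes back to Bernstein [Be]. Lemma 4 is in the spirit of the comparisons of filtrations in [MS] and [SST].

Besides Hilbert's basis theorem, the proof of Theorem 1 quotes only three facts.

**(F1)** In characteristic zero, algebraically independent functions on an irreducible variety have linearly independent differentials at a general point [Ei, Chapter 16].

**(F2)** The general fibre of a dominant morphism $Z'\to W$ of irreducible varieties has dimension $\dim Z'-\dim W$ [Sh, Chapter I, §6].

**(F3)** If $I$ is an ideal in a polynomial ring and its zero set has dimension at most $n$, then the polynomials of degree at most $s$ span a space of dimension $O(s^n)$ modulo $I$ [CLO, Chapter 9, §3].

## 2. Proof of Theorem 1

Choose algebra generators $x_1,\dots,x_n$ of $A$, and let $A_d$ be the span of the monomials in them of degree at most $d$. Choose a finite-dimensional subspace $N_0$ that generates $N$ over $A$. Put $N_d=A_dN_0$, and let $H_d$ be the image of $N_d$ in $H$.

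Introduce new variables $p=(p_1,\dots,p_n)$. Let $P_m$ be the space of homogeneous polynomials of degree $m$ in $p$, and let $P_{\le m}$ be the space of polynomials of degree at most $m$. Both are zero for $m<0$. We write $N_dP_m$ for the subspace $N_d\otimes P_m$ of $N[p]$, and similarly for other products.

The operators $\{b,\cdot\}$ act coefficientwise on polynomials and power series in $p$. Put
$$h=\sum_i p_ix_i,\qquad \ell_b=\{b,h\}=\sum_i p_i\{b,x_i\},\qquad L=\sum_{b\in B}\ell_b\,N[p].$$
Then $L$ is an $A[p]$-submodule of $N[p]$, graded by degree in $p$. Let $q(d,m)$ be the dimension of the image of $N_dP_m$ in $N[p]/L$, and put
$$\chi(s)=\sum_{k=0}^{s}q(s-k,k).$$
Thus $\chi(s)$ is the dimension of the subspace of $N[p]/L$ obtained by applying to $N_0$ the polynomials in $x,p$ of total degree at most $s$.

### Step 1. A dimension estimate

This is the only step that uses the hypotheses on the leaves and on $B$.

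**Lemma 2.** *The common zero set $Z\subset X\times\mathbb A^n$ of the functions $\ell_b$, $b\in B$, has dimension at most $n$. Consequently $\chi(s)=O(s^n)$.*

*Proof.* Let $Z'$ be an irreducible component of $Z$, let $W$ be the closure of its image in $X$, and let $r=\dim W$. Since $A$ is finite over $B$, there are $b_1,\dots,b_r\in B$ that are algebraically independent on $W$. Since there are finitely many leaves, some leaf $S$ contains a dense open subset of $W$. So at a general point $z\in W$ we have $T_zW\subset T_zS$, and by (F1) the differentials $db_j$ are linearly independent on $T_zS$.

The $r$ linear forms $\ell_{b_j}(z,\cdot)$ are then linearly independent. Indeed, suppose that $\ell_b(z,\cdot)=0$ for a linear combination $b$ of the $b_j$. Then $\{b,x_i\}(z)=0$ for all $i$, so $\{a,b\}(z)=0$ for all $a\in A$. This says that $db$ vanishes on $T_zS$, so the combination is trivial.

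Hence the fibre of $Z'$ over $z$ has dimension at most $n-r$, and $\dim Z'\le n$ by (F2).

Finally, a basis of $N_0$ presents $N[p]/L$ as a quotient of finitely many copies of $A[p]/(\ell_b:b\in B)$. So (F3) gives $\chi(s)=O(s^n)$. ∎

### Step 2. Integration by parts

Define a linear map
$$\Lambda:N[p]\to H[[p]],\qquad \Lambda(v)=\overline{e^{h}v}.$$
Here $e^h=\sum_k h^k/k!\in A[[p]]$, and the bar means that each coefficient is reduced modulo $\{B,N\}$.

By the Leibniz rule, $\{b,e^hv\}=e^h(\ell_bv+\{b,v\})$. For $b\in B$, all coefficients of the left side lie in $\{B,N\}$. Therefore
$$\Lambda(\ell_bv)=-\Lambda(\{b,v\})\qquad(b\in B,\ v\in N[p]).\tag{1}$$

We will estimate
$$\lambda(d,m)=\dim\Lambda(N_dP_{\le m})$$
from below and from above.

**Lemma 3.** *For $d,m\ge0$ we have $\lambda(d,m)\ge\dim H_d\cdot\binom{m+n}{n}$.*

*Proof.* Choose a subspace $U\subset N_d$ that maps isomorphically onto $H_d$. Let $v\in U[p]$ be nonzero, and let $v_k$ be its nonzero homogeneous part of lowest degree. Since $e^h$ has constant term $1$, the degree $k$ part of $\Lambda(v)$ is $\overline{v_k}\ne0$. So $\Lambda$ is injective on $UP_{\le m}$, which has the stated dimension. ∎

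### Step 3. Lowering the degree in $p$

Formula (1) trades an element of $L$ for an element of lower degree in $p$. We need to know that the degree in $x$ rises by at most a constant.

**Lemma 4.** *There is an integer $c\ge1$ such that*
$$\Lambda(L\cap N_dP_m)\subset\Lambda(N_{d+c}P_{m-1})\qquad\text{for all }d,m\ge0.$$

*Proof.* Let $t$ be another variable. The ring
$$\bigoplus_{d\ge0}A_d[p]\,t^d=\mathbb K[p,t,tx_1,\dots,tx_n]\subset A[p,t]$$
is Noetherian, and the module $\bigoplus_d N_d[p]\,t^d$ over it is generated by $N_0$. So the submodule $\bigoplus_d(L\cap N_d[p])\,t^d$ is generated by finitely many elements of the form $gt^k$ with $g\in L$.

Each such $g$ is a finite $\mathbb K[p]$-linear combination of elements $\ell_bu$ with $b\in B$ and $u\in N$. Let $(b_j,u_j)$ be the finitely many pairs that occur. Comparing coefficients of $t^d$, and then parts of degree $m$ in $p$, gives
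$$L\cap N_dP_m\ \subset\ \sum_j\ell_{b_j}\,A_dP_{m-1}\,u_j\qquad\text{for all }d,m\ge0.\tag{2}$$

Choose $c\ge1$ such that
$$\{b_j,u_j\}\in N_c\quad\text{and}\quad\{b_j,x_i\}u_j\in N_c\qquad\text{for all }i,j.\tag{3}$$
For $a\in A_d$, the chain rule gives $\{b_j,a\}\in\sum_iA_d\{b_j,x_i\}$. Hence
$$\{b_j,au_j\}=a\{b_j,u_j\}+\{b_j,a\}u_j\in N_{d+c}.$$
By (1), for $f\in P_{m-1}$ we get
$$\Lambda(\ell_{b_j}fau_j)=-\Lambda(f\{b_j,au_j\})\in\Lambda(N_{d+c}P_{m-1}).$$
Together with (2), this proves the lemma. ∎

### Step 4. Counting

The subspace $N_dP_{\le m-1}\oplus(L\cap N_dP_m)$ has codimension $q(d,m)$ in $N_dP_{\le m}$. By Lemma 4, its image under $\Lambda$ lies in $\Lambda(N_{d+c}P_{\le m-1})$. Therefore
$$\lambda(d,m)\le q(d,m)+\lambda(d+c,\,m-1).$$
Iterate this until the second argument is $-1$, where $\lambda$ vanishes. With Lemma 3, we obtain
$$\dim H_d\cdot\binom{m+n}{n}\ \le\ \lambda(d,m)\ \le\ \sum_{k=0}^m q\bigl(d+c(m-k),\,k\bigr)\ \le\ \chi(d+cm).\tag{4}$$
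The last inequality holds because $q$ is nondecreasing in its first argument and $c\ge1$.

By Lemma 2, the number
$$\mu=\limsup_{s\to\infty}\frac{n!\,\chi(s)}{s^n}$$
is finite. Fix $d$, divide (4) by $\binom{m+n}{n}$, and let $m\to\infty$. This gives $\dim H_d\le\mu c^n$. Neither $\mu$ nor $c$ depends on $d$, and $H$ is the increasing union of the $H_d$. Hence
$$\dim H\le\mu c^n<\infty.\tag{5}$$
This proves Theorem 1. ∎

## 3. The holonomicity theorem

The proof above does not need the $D$-module $M_\phi(X,N)$. Its holonomicity is the other main assertion of [ES1], so we show how it follows from Lemma 2. This deduction is the same symbol computation as in [ES1].

**Theorem 5** ([ES1, Theorem 3.1]). *Let $X$ be a Poisson variety, not necessarily affine, with finitely many symplectic leaves. Let $\phi:X\to Y$ be finite, and let $N$ be a coherent Poisson module on $X$. Then $M_\phi(X,N)$ is holonomic.*

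*Proof.* The claim is local. So we may assume that $Y$, and hence $X$, is affine, and use the notation of §2 with $B=\phi^*\mathcal O_Y$. The $x_i$ embed $X$ in $\mathbb A^n$. Let $\mathcal D$ be the ring of differential operators on $\mathbb A^n$.

By definition [ES1, §2.8], the module $M=M_\phi(X,N)$, viewed on $\mathbb A^n$, is the quotient of the right $\mathcal D$-module $N\otimes_{\mathcal O(\mathbb A^n)}\mathcal D$ by the images of the diagonal Hamiltonian operators
$$u\otimes\theta\ \longmapsto\ \{b,u\}\otimes\theta+\sum_i\{b,x_i\}u\otimes\partial_i\theta\qquad(b\in B).$$
Identify $u\otimes\partial^\alpha$ with $up^\alpha$. Then
$$M=N[p]\big/\operatorname{span}\bigl\{\ell_bv+\{b,v\}:\ b\in B,\ v\in N[p]\bigr\},$$
and the order filtration becomes the filtration by degree in $p$.

If $v$ is homogeneous of degree $m$, then $\ell_bv$ lies in degree $m+1$ and $\{b,v\}$ lies in degree $m$. So $\operatorname{gr}M$ is a quotient of $N[p]/L$. It is therefore finitely generated and supported on $Z\subset T^*\mathbb A^n$. Since $\dim Z\le n$ by Lemma 2, $M$ is holonomic. ∎

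## 4. Two complements

### The bound (5) is attained

The bound holds for any $c\ge 1$ and any finite set of pairs $(b_j,u_j)$ that satisfy (2) and (3).

Let $n\ge2$ be even, and let $A=B=\mathbb K[x_1,\dots,x_n]$ with the standard symplectic bracket. Fix an integer $\gamma\ge1$ and put $F=\sum_ix_i^{\gamma+1}/(\gamma+1)$. Let $N=Au$ be the free Poisson module of rank one with $\{b,u\}=\{b,F\}u$, so that $u$ behaves like $e^F$. Take $N_0=\mathbb Ku$.

Let $b_i$ be the linear function with $\{b_i,\cdot\}=\partial/\partial x_i$ on $A$. Then $\ell_{b_i}=p_i$, so $L=\sum_ip_iN[p]$ and $\mu=1$. The pairs $(b_i,u)$ satisfy (2), and (3) holds with $c=\gamma$. Thus (5) reads $\dim H\le\gamma^n$.

On the other hand, the Leibniz rules give $\{ab,v\}=\{a,bv\}+\{b,av\}$. Since the $b_i$ generate $A$, it follows that $\{A,N\}=\sum_i\{b_i,N\}$. Hence
$$H\cong\Bigl(\mathbb K[y]\big/\bigl(\tfrac{d}{dy}+y^\gamma\bigr)\mathbb K[y]\Bigr)^{\otimes n}.$$
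The operator $\frac d{dy}+y^\gamma$ raises the degree of every nonzero polynomial by exactly $\gamma$, so its cokernel has dimension $\gamma$. Therefore $\dim H=\gamma^n$, and equality holds in (5).

In this example the module $N[p]/L$ does not depend on $\gamma$. So in the absence of a grading, $\dim H$ cannot be bounded in terms of $N[p]/L$ alone, and a further constant such as $c$ is necessary.

### Arbitrary vector fields

Steps 2–4 use only that each $\{b,\cdot\}$ is a derivation of $A$ and satisfies the Leibniz rule on $N$. They therefore also prove the following statement, which for $N=A$ contains [ES2, Theorem 1.1].

**Theorem 6.** *Let $A$ be a finitely generated commutative $\mathbb K$-algebra and $N$ a finitely generated $A$-module. Consider a family of operators $\xi$, each acting on $A$ as a derivation and on $N$ as a linear map with $\xi(au)=\xi(a)u+a\xi(u)$. Suppose that, for every $r$, the locus in $\operatorname{Spec}A$ where these vector fields span a space of dimension $r$ has dimension at most $r$. Then $N/\sum_\xi\xi(N)$ is finite-dimensional.*

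*Proof.* Put $\ell_\xi=\sum_ip_i\,\xi(x_i)$. Over the locus of rank $r$, the common zero set $Z$ of the $\ell_\xi$ has fibres of dimension $n-r$. So $\dim Z\le n$, and (F3) gives $\chi(s)=O(s^n)$. Steps 2–4 now apply word for word, with $\xi$ in place of $\{b,\cdot\}$. ∎
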